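\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,times,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\calL}{\mathcal{L}}
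\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Non-uniqueness of weak Pinsker filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benzoni asked whether a weak Pinsker filtration is determined, up to isomorphism, by the underlying system and the entropies of its terms. He proved that on a Bernoulli shift such a filtration has a subsequence of product type. We show that uniqueness fails on every ergodic system of positive entropy: each admissible sequence of positive entropies is realized by a continuum of pairwise non-isomorphic weak Pinsker filtrations. On a Bernoulli shift, we construct examples that are not of product type. We also show that uniqueness along a subsequence holds exactly when the system is the product of a zero entropy system and a Bernoulli shift. Finally, we prove that a weak Pinsker filtration is of product type if and only if it is I-cosy.
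\end{abstract}

\tableofcontents

\section{Introduction}

Entropy classifies Bernoulli shifts, by Ornstein's theorem \cite{orn1,orn2}. Other systems of positive entropy are much harder to describe. Pinsker had conjectured that each of them is the product of a zero entropy system and a K-system, and Ornstein showed that this is false \cite{orn3}. In 1977, Thouvenot \cite{tho77} proposed a substitute, the \emph{weak Pinsker property}, in which the zero entropy system is replaced by a system of arbitrarily small entropy and the K-system by a Bernoulli shift. Austin \cite{austin} proved in 2018 that every ergodic system has this property.

The small entropy factor in such a splitting is not canonical, as an example of Kalikow \cite{kalikow} illustrates. Benzoni \cite{benzoni} suggested looking instead at the whole sequence of factors produced by repeated splittings. He called it a \emph{weak Pinsker filtration}, and proposed it as a tool for the classification of K-systems. By a cancellation theorem of Thouvenot \cite{tho08}, each term of the sequence is determined up to isomorphism by the system and by its own entropy. Benzoni's \emph{uniqueness problem} asks whether the same is true of the filtration as a whole. For a Bernoulli shift, this amounts to asking whether every weak Pinsker filtration is of product type. The strongest earlier result that we know of is the main theorem of \cite{benzoni}, which builds on suggestions of Thouvenot: every weak Pinsker filtration of a Bernoulli shift has a subsequence of product type.

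In this paper we solve the uniqueness problem for all ergodic systems. The answer is negative for every system of positive entropy, however fast or slowly the entropies of the filtration decrease, as long as they stay positive (Theorem \ref{thm:main}). In particular, the passage to a subsequence in Benzoni's theorem cannot be avoided. We then determine exactly which systems have uniqueness along a subsequence (Theorem \ref{thm:lacunary}). We also answer the remaining question stated in \cite{benzoni}: a system carrying a standard, or merely I-cosy, weak Pinsker filtration is Bernoulli, and the filtration is then of product type (Theorem \ref{thm:criterion}).

Several of our ideas come from the theory of filtrations without dynamics, founded by Vershik \cite{vershik} and recast by \'Emery and Schachermayer \cite{ES}. Its dynamical version is due to Lanthier and de la Rue \cite{LR}. Our examples adapt a construction of Tsirelson, based on lines over finite fields, which was presented and refined by Ceillier and Leuridan \cite{CL}. That construction needs alphabets that grow as one goes back in time, and the main difficulty is to reconcile this with entropies that tend to $0$.

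Section \ref{sect:prelim} contains the definitions and the statements. In Section \ref{sect:bernoulli}, we build the examples on Bernoulli shifts and on their products with zero entropy systems. Section \ref{sect:criterion} proves the criterion for product type. In Section \ref{sect:subseq}, we study subsequences and complete the proof of the main theorem.

\section{Weak Pinsker filtrations and the main results}
\label{sect:prelim}

\subsection{Basic notation}

Throughout, $\bfX=(X,\A,\mu,T)$ is an invertible ergodic measure preserving system on a Lebesgue space. A \emph{factor} is a $T$-invariant sub-$\sigma$-algebra, and $\sigma$-algebras are taken modulo $\mu$. We write $h(\K)$ for the entropy of a factor $\K$, with natural logarithms, and $\Pi$ for the Pinsker factor, the largest factor of entropy $0$.

A random variable $P_0$ defines the process $P=(P_t)_{t\in\bbZ}$, where $P_t=P_0\circ T^t$, and $P_I$ is the restriction of $P$ to $I\subset\bbZ$. As in \cite{benzoni}, $P_0\preceq_\eps\B$ means that $P_0$ agrees with a $\B$-measurable variable outside a set of measure at most $\eps$. We write $d_\ell$ for the normalized Hamming distance on words of length $\ell$, and $\bar d_\ell$ for the associated transportation distance between laws.

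A factor is \emph{Bernoulli} if it is generated by an i.i.d.\ process, possibly a constant one. For factors $\K\subset\scrL$, a \emph{Bernoulli complement} of $\K$ in $\scrL$ is a Bernoulli factor $\B$, independent of $\K$, such that $\K\vee\B=\scrL$. When one exists, $\scrL$ is \emph{relatively Bernoulli} over $\K$. A countable join of independent Bernoulli factors is Bernoulli, so this relation is transitive.

\subsection{Dynamical filtrations}

A \emph{filtration} is a non-decreasing sequence of factors $\F=(\F_n)_{n\le0}$ with $\F_0=\A$. Two filtrations are \emph{isomorphic} if some isomorphism of the systems carries the $n$-th term of the first to the $n$-th term of the second, for every $n$. A \emph{subsequence} of $\F$ is a family $(\F_n)_{n\in S}$, where $S$ is an infinite set of non-positive integers containing $0$. We view it as a filtration by re-indexing.

The filtration $\F$ is of \emph{product type} if $\F_n=\bigvee_{j\le n}\C_j$ for some independent factors $\C_j$. We need a relative variant.

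\begin{defi}
The filtration $\F$ \emph{splits over} a factor $\K$ if there are Bernoulli factors $(\B_j)_{j\le 0}$ such that $\K$ and the $\B_j$ are mutually independent and $\F_n=\K\vee\bigvee_{j\le n}\B_j$ for every $n$.
\end{defi}

This property passes to subsequences. If $\K$ is trivial, it implies that $\F$ is of product type and that $\bfX$ is Bernoulli.

A \emph{coupling} is a probability $\lambda$ on $X\times X$ with both marginals equal to $\mu$. It is a \emph{joining} if it is $T\times T$-invariant. Objects read on the second coordinate carry a prime. The coupling is \emph{real-time} for an increasing family of factors $(\F_n)$ if, for every $n$ and every bounded $f$ measurable with respect to the largest member of the family,
\[
\bbE_\lambda[f\mid\F_n\vee\F_n']=\bbE[f\mid\F_n]
\quad\text{and}\quad
\bbE_\lambda[f'\mid\F_n\vee\F_n']=\bbE[f\mid\F_n]'.
\]
It is \emph{independent on $\scrL$ over $\K$} if, for all bounded $\scrL$-measurable $f$ and $g$,
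\[
\bbE_\lambda[fg']=\bbE_\mu\big[\bbE[f\mid\K]\,\bbE[g\mid\K]\big].
\]

Following \cite{LR}, $\F$ is \emph{I-cosy} if, for every finite valued $P_0$ and every $\eps>0$, there is a real-time joining $\lambda$ under which $\F_m$ and $\F_m'$ are independent for some $m$, and such that $\lambda(P_0\ne P_0')\le\eps$. By truncation, the same then holds for countably valued $P_0$. The filtration is \emph{standard} if it is immersible in a dynamical filtration of product type. About standardness we only use the following implications from \cite{LR}:
\begin{equation}\label{eq:implications}
\text{product type}\ \Longrightarrow\ \text{standard}\ \Longrightarrow\ \text{I-cosy}.
\end{equation}

\begin{lem}\label{lem:splitcosy}
Assume that $\F$ splits over $\K$. For every countably valued $P_0$ and every $\eps>0$, there is a real-time joining $\lambda$, independent on some $\F_m$ over $\K$, such that $\lambda(P_0\ne P_0')\le\eps$.
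\end{lem}

\begin{proof}
Choose $m$ with $P_0\preceq_{\eps/2}\K\vee\bigvee_{j>m}\B_j$. Let the two copies share $\K$ and the $\B_j$ with $j>m$, and give them independent versions of the $\B_j$ with $j\le m$. For each $n$, both copies of $\bigvee_{j>n}\B_j$ are independent of $\F_n\vee\F'_n$, so this joining is real-time.
\end{proof}

\subsection{Reminders on Ornstein's theory}

Besides Rokhlin's lemma, Hall's marriage lemma and the basic properties of entropy, we use the following three results.

\begin{thm}[Ornstein \cite{orn1,orn2}]\label{thm:ornstein}
Two Bernoulli systems with the same entropy, finite or infinite, are isomorphic.
\end{thm}

Hence a Bernoulli factor can be written as a join of independent Bernoulli factors with any prescribed entropies of the correct sum. In particular, a non-trivial Bernoulli factor is generated by an infinite independent sequence of non-constant finite valued i.i.d.\ processes.

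\begin{thm}[Thouvenot \cite{tho75}; see also {\cite[Section 2.4]{benzoni}}]\label{thm:thouvenot}
If $\scrL$ has finite entropy and is relatively Bernoulli over $\K$, then every factor between $\K$ and $\scrL$ is relatively Bernoulli over $\K$.
\end{thm}

\begin{thm}[Marton \cite{marton}]\label{thm:marton}
Let $A$ be finite, $\rho$ a probability on $A$ and $\nu$ a probability on $A^\ell$. Then, with $\mathrm{KL}$ denoting the Kullback--Leibler divergence,
\[
\bar d_\ell(\nu,\rho^{\otimes\ell})\le\sqrt{\mathrm{KL}(\nu\,\|\,\rho^{\otimes\ell})/(2\ell)}.
\]
\end{thm}

\subsection{The uniqueness problem}

\begin{defi}[\cite{benzoni}]
A filtration $\F$ is a \emph{weak Pinsker filtration} if each $\F_n$ is relatively Bernoulli over $\F_{n-1}$ and $h(\F_n)\to0$ as $n\to-\infty$.
\end{defi}

By Austin's theorem \cite{austin}, every ergodic system has a weak Pinsker filtration. The intersection $\bigcap_n\F_n$ of any such filtration is $\Pi$ \cite[Section 2.5]{benzoni}.

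A \emph{profile} for $\bfX$ is a non-decreasing sequence $(h_n)_{n\le0}$ in $]0,\infty]$ such that $h_0=h(\A)$ and $h_n\to0$ as $n\to-\infty$. We say that $\F$ has this profile if $h(\F_n)=h_n$ for all $n$. Our main result answers both questions of \cite[Section 2.6]{benzoni}.

\begin{thm}\label{thm:main}
Let $\bfX$ be an ergodic system of positive entropy and $(h_n)$ a profile for $\bfX$. There is a continuum of pairwise non-isomorphic weak Pinsker filtrations on $\bfX$ with this profile. If $\bfX$ is Bernoulli, they can be chosen so that none of them is I-cosy, and hence none is standard or of product type.
\end{thm}

The positivity of the $h_n$ is needed. Indeed, a weak Pinsker filtration with a term of entropy $0$ is eventually equal to $\Pi$, so it splits over $\Pi$. If $h(\F_{-1})<\infty$, it is then determined by its entropies, by Theorem \ref{thm:ornstein}.

The next theorem gives the exact range of validity of uniqueness along subsequences. For $\Pi$ trivial, the first assertion of (i) is \cite[Theorem 3.1]{benzoni}.

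\begin{thm}\label{thm:lacunary}
Let $\bfX$ be an ergodic system of positive entropy and $(h_n)$ a profile for $\bfX$.
\begin{enumerate}[label=(\roman*)]
\item Assume that $\A$ is relatively Bernoulli over $\Pi$. Then every weak Pinsker filtration has a subsequence that splits over $\Pi$. For any two weak Pinsker filtrations $\F$ and $\G$ with profile $(h_n)$, there is $S$ such that $(\F_n)_{n\in S}$ and $(\G_n)_{n\in S}$ are isomorphic.
\item Assume that $\A$ is not relatively Bernoulli over $\Pi$. Then there is a continuum of weak Pinsker filtrations with profile $(h_n)$, no two of which have isomorphic subsequences.
\end{enumerate}
\end{thm}

Case (ii) includes every non-Bernoulli K-system. Our last result answers the question of \cite[Section 2.5]{benzoni}. It needs no assumption on entropies.

\begin{thm}\label{thm:criterion}
Let $\F$ be a filtration in which each $\F_n$ is relatively Bernoulli over $\F_{n-1}$. Then $\F$ is of product type if and only if it is standard, if and only if it is I-cosy. In that case, $\bfX$ is Bernoulli.
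\end{thm}

For general dynamical filtrations, I-cosiness does not imply standardness \cite{confined}. Question 5.5 of \cite{confined} asks whether this can still happen when each term has an independent complement in the next one. Theorem \ref{thm:criterion} shows that it cannot when these complements are Bernoulli.

\section{Non-uniqueness on Bernoulli systems}
\label{sect:bernoulli}

This section proves Theorem \ref{thm:main} in the following case.

\begin{thm}\label{thm:examples}
Assume that $\A$ is relatively Bernoulli over $\Pi$, and let $(h_n)$ be a profile for $\bfX$. There is a continuum of pairwise non-isomorphic weak Pinsker filtrations with this profile. If $\Pi$ is trivial, they can be chosen so that none is I-cosy.
\end{thm}

We first describe the mechanism. A random point of a finite plane is revealed in two stages: first the line of a given slope that contains it, then its position on that line. Two lines with different slopes have only one common point. So if two copies have different slopes, no real-time coupling can make their points agree with large probability. The point obtained then determines the slopes for the next round, and the disagreement persists. This is the principle of Tsirelson's example (see \cite{CL}).

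To make the entropy small, we place points only at rare sites of $\bbZ$. These rare points must still determine a slope at \emph{every} site, in such a way that disagreement is preserved under any stationary coupling. This is the role of the next lemma.

\subsection{The coding lemma}

Let $\Sigma$ be a finite set and $0<p<1$. A \emph{$(\Sigma,p)$-process} is an i.i.d.\ process $x$ such that $x_t$ equals an extra symbol $*$ with probability $1-p$, and is otherwise uniform in $\Sigma$. The site $t$ is \emph{marked} if $x_t\ne*$. Let $\tau_t$ be the last marked site in $]-\infty,t]$, and set
\[
V_t:=(x_{\tau_t},\,t-\tau_t)\in\Sigma\times\bbN .
\]

\begin{lem}\label{lem:coding}
Let $0<\eps<1$, and let $\Sigma$ and $\Gamma$ be finite sets with $\#\Gamma\ge2/\eps^2$. For every small enough $p$, there is a map $w:\Sigma\times\bbN\to\Gamma$ such that every stationary coupling $\lambda$ of two $(\Sigma,p)$-processes satisfies
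\[
\lambda\big(w(V_0)=w(V_0')\big)\le\lambda(V_0=V_0')+6\eps .
\]
\end{lem}

\begin{proof}
Set $L:=\lceil1/(\eps p)\rceil$, so that $1/\eps\le pL\le2/\eps$. For $a,b\in\Sigma$ and $0\le r<L$ with $(b,r)\ne(a,0)$, define
\[
N(a,b,r):=\#\{0\le i<L-r\ :\ w(a,i)=w(b,i+r)\}.
\]
Choose the values of $w$ on $\Sigma\times[0,L[$ independently and uniformly in $\Gamma$, and the other values arbitrarily. Then $N(a,b,r)$ is binomial with parameters $L-r$ and $1/\#\Gamma$. This includes the case $a=b$, $r>0$, because each successive comparison involves a new value $w(a,i+r)$.

The mean of $N(a,b,r)$ is at most $\eps^2L/2$. By Hoeffding's inequality, the probability that some $N(a,b,r)$ exceeds $\eps^2L$ is at most $(\#\Sigma)^2L\exp(-\eps^4L/2)$. This is less than $1$ when $p$ is small. We fix $w$ such that all the $N(a,b,r)$ are at most $\eps^2L$.

Now let $\lambda$ be a stationary coupling. Each of the events $\{\tau_0\le-L\}$ and $\{\tau_0'\le-L\}$ has probability $(1-p)^L\le e^{-1/\eps}\le\eps$. Consider
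\[
E:=\{w(V_0)=w(V_0'),\ V_0\ne V_0',\ -L<\tau_0'\le\tau_0\}.
\]
Splitting $E$ according to the value $-i$ of $\tau_0$, and translating by $i$, gives $\lambda(E)=\sum_{i=0}^{L-1}\lambda(E_i)$, where
\[
E_i:=\{w(V_i)=w(V_i'),\ V_i\ne V_i',\ \tau_i=0,\ i-L<\tau_i'\le0\}.
\]
On $E_i$, the site $0$ is marked for $x$. Writing $V_0=(a,0)$ and $V'_0=(b,r)$, we have there $V_i=(a,i)$ and $V_i'=(b,i+r)$, with $i+r<L$ and $(b,r)\ne(a,0)$. So at most $\eps^2L$ of the events $E_i$ occur simultaneously, and none occurs if $x_0=*$. Hence $\lambda(E)\le p\eps^2L\le2\eps$.

The same bound holds with the two copies exchanged. Adding the four error terms proves the lemma.
\end{proof}

\subsection{Application of the coding lemma}
\label{sect:construction}

For $k\ge1$, set $\eps_k:=2^{-k-5}$ and $q_k:=2/\eps_k^2=2^{2k+11}$, and let $\bbF_k$ be the field with $q_k$ elements. Let $(c_k)_{k\ge1}$ be any summable sequence of positive numbers. Let $\bfY$ be the Bernoulli system generated by independent processes $(x^k)_{k\ge1}$, where $x^k$ is an $(\bbF_k^2,p_k)$-process. We write $\tau^k$ and $V^k$ for the objects attached to $x^k$.

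We take the $p_k$ so small that, for every $k\ge1$:
\begin{itemize}
\item the Shannon entropy $H(x_0^k)$ is at most $c_k$;
\item Lemma \ref{lem:coding}, with $\eps=\eps_k$, $\Sigma=\bbF_{k+1}^2$, $\Gamma=\bbF_k$ and $p=p_{k+1}$, provides a map $w_k$.
\end{itemize}
Define the \emph{slopes} $s_t^k:=w_k(V_t^{k+1})\in\bbF_k$ and the \emph{intercepts}
\[
y_t^k:=\begin{cases}*&\text{if }x_t^k=*,\\ v_t^k-s_t^ku_t^k&\text{if }x_t^k=(u_t^k,v_t^k).\end{cases}
\]
Finally, set
\[
\G_k:=\sigma(x^j:j\ge k),\qquad\scrH_k:=\G_{k+1}\vee\sigma(y^k).
\]
These are factors, and $\G_{k+1}\subset\scrH_k\subset\G_k$.

\begin{prop}\label{prop:chain}
The factors above have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\G_k$ is relatively Bernoulli over $\scrH_k$, and $\scrH_k$ is relatively Bernoulli over $\G_{k+1}$. Moreover $h(\G_k)-h(\G_{k+1})\le c_k$ and $h(\G_k)\to0$.
\item Let $k<J$, and let $\lambda$ be a joining of $\bfY$ that is real-time for
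\[
\G_J\subset\scrH_{J-1}\subset\G_{J-1}\subset\dots\subset\scrH_k\subset\G_k .
\]
If $\G_J$ and $\G_J'$ are independent, then $\lambda\big(V_0^k=(V_0^k)'\big)\le1/4$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The slopes $s^k$ are $\G_{k+1}$-measurable, and for every $s$ the map $(u,v)\mapsto(u,v-su)$ is a bijection of $\bbF_k^2$. So, given $\G_{k+1}$ and the set of sites marked by $x^k$, the variables $u_t^k$ and $y_t^k$ at these sites are independent and uniform. It follows that $y^k$ is i.i.d.\ and independent of $\G_{k+1}$. It also follows that, given $\scrH_k$, the $u_t^k$ are independent and uniform.

In the product of $\bfY$ with an auxiliary Bernoulli shift, extend $u^k$ to the unmarked sites using independent uniform values. This gives an i.i.d.\ process $\hat u$, independent of $\scrH_k$, such that $\scrH_k\subset\G_k\subset\scrH_k\vee\sigma(\hat u)$. By Theorem \ref{thm:thouvenot}, $\G_k$ is relatively Bernoulli over $\scrH_k$. The entropy statements follow from $h(\G_k)=\sum_{j\ge k}H(x_0^j)$.

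(ii) Set $\theta_j:=\lambda\big(V_0^j=(V_0^j)'\big)$. Independence gives $\theta_J\le q_J^{-2}$. Fix $k\le j<J$, drop the superscript $j$, and write $\tau:=\tau_0$. If $V_0=V_0'$, then $x_\tau=x'_\tau\ne*$. We distinguish two cases, according to whether the slopes agree at $\tau$.

The site $\tau$ is a function of $x^j$, so it is independent of $\G_{j+1}$. As $\lambda$ is real-time, $\tau$ is independent of $\G_{j+1}\vee\G_{j+1}'$, hence of the pair $(s,s')$. By stationarity and Lemma \ref{lem:coding},
\[
\lambda(s_\tau=s'_\tau)=\lambda(s_0=s_0')\le\theta_{j+1}+6\eps_j .
\]

If instead $s_\tau\ne s'_\tau$ and $x_\tau=x'_\tau$, then
\[
u_\tau=(y_\tau-y'_\tau)/(s'_\tau-s_\tau).
\]
The right-hand side, and the event on which it is defined, are measurable with respect to $\scrH_j\vee\scrH_j'$. But $u_\tau$ is uniform given $\scrH_j$, hence also given $\scrH_j\vee\scrH'_j$, as $\lambda$ is real-time. So this case has probability at most $1/q_j$.

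Therefore $\theta_j\le\theta_{j+1}+6\eps_j+1/q_j$, and
\[
\theta_k\le q_J^{-2}+\sum_{j\ge1}(6\eps_j+1/q_j)\le\frac3{16}+2^{-11}<\frac14 .\qedhere
\]
\end{proof}

The chain $\dots\subset\scrH_2\subset\G_2\subset\scrH_1\subset\G_1$ is thus a weak Pinsker filtration of a Bernoulli shift that is not I-cosy, although every other term of it forms a filtration of product type. It remains to adjust the entropies and to produce many isomorphism classes.

\subsection{Proof of Theorem \ref{thm:examples}}

Since $(h_n)$ is positive and tends to $0$, there are integers $0\ge t_1>t_2>\cdots$ such that $h_{t_i-1}<h_{t_i}<\infty$. For $a\ge1$, let $I_a:=\{n: t_{2a}\le n<t_{2a-1}\}$. These intervals are non-empty and disjoint, and none of them contains a time $t_i$ with $i$ odd.

Let $\alpha=\{a_1<a_2<\cdots\}$ be an infinite set of positive integers. Let $c_k$ be the smaller of the two jumps $h_t-h_{t-1}$ at $t=t_{2a_k-1}$ and $t=t_{2a_k}$. The sequence $(c_k)$ is summable, so we can build $\bfY$ as in Section \ref{sect:construction}. Set
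\[
\E_n:=\begin{cases}
\G_1&\text{if }n\ge t_{2a_1-1},\\
\scrH_k&\text{if }n\in I_{a_k},\\
\G_{k+1}&\text{if }t_{2a_{k+1}-1}\le n<t_{2a_k}.
\end{cases}
\]
By Proposition \ref{prop:chain}(i), the increment $e_n:=h(\E_n)-h(\E_{n-1})$ is at most $h_n-h_{n-1}$ whenever $h_{n-1}<\infty$, and it is $0$ otherwise.

By Theorem \ref{thm:ornstein}, we can write a Bernoulli complement of $\Pi$ in $\A$ as the join of independent factors: a copy of $\bfY$, and Bernoulli factors $\C_n$ of entropy $h_n-h_{n-1}-e_n$ for $n\le0$. We take $\C_n$ trivial if $h_{n-1}=\infty$. Then
\[
\F_n^\alpha:=\Pi\vee\E_n\vee\bigvee_{j\le n}\C_j
\]
defines a weak Pinsker filtration on $\bfX$ with profile $(h_n)$.

Let $S_\alpha$ be the set of integers $n\le0$ outside $\bigcup_{a\in\alpha}I_a$. For $n\in S_\alpha$, the factor $\E_n$ is one of the $\G_k$. Hence
\begin{equation}\label{eq:splits}
(\F_n^\alpha)_{n\in S_\alpha}\text{ splits over }\Pi .
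\end{equation}

Now let $S$ be either the set of all $n\le0$, or a set $S_\beta$ with $\alpha\cap\beta$ finite. There is $k$ such that $(\E_n)_{n\in S}$ takes the values $\G_j$ and $\scrH_j$ for all $j\ge k$. Let $\lambda$ be a joining that is real-time for $(\F_n^\alpha)_{n\in S}$ and independent on some $\F_m^\alpha$ over $\Pi$. For $n\in S$ and $f$ bounded and $\G_1$-measurable,
\[
\bbE_\lambda[f\mid\F_n^\alpha\vee(\F_n^\alpha)']=\bbE[f\mid\F^\alpha_n]=\bbE[f\mid\E_n],
\]
and symmetrically for $f'$. So $\lambda$ is real-time for $(\E_n)_{n\in S}$. Since $\E_m$ is independent of $\Pi$, its two copies are independent, and so are those of $\G_J$ for $J$ large. Proposition \ref{prop:chain}(ii) yields
\[
\lambda\big(V_0^k\ne(V_0^k)'\big)\ge3/4 .
\]
When $\Pi$ is trivial, this shows that $\F^\alpha$ is not I-cosy. In general, by Lemma \ref{lem:splitcosy}, it shows that $(\F^\alpha_n)_{n\in S_\beta}$ does not split over $\Pi$ if $\alpha\cap\beta$ is finite.

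Automorphisms of $\bfX$ preserve $\Pi$. Comparing with \eqref{eq:splits} for $\beta$, we see that $\F^\alpha$ and $\F^\beta$ are not isomorphic when $\alpha\cap\beta$ is finite. There is a continuum of infinite sets of positive integers with pairwise finite intersections, for instance the branches of a binary tree whose vertices have been numbered. This proves the theorem. \qed

\section{A criterion for product type}
\label{sect:criterion}

Theorems \ref{thm:criterion} and \ref{thm:lacunary}(i) both rest on the next lemma, which turns a real-time coupling into a choice of complements.

\begin{lem}\label{lem:technical}
Let $\K\subset\E_0\subset\E_1\subset\dots\subset\E_r$ be factors, with $\E_1\ne\E_0$ and each $\E_j$ relatively Bernoulli over $\E_{j-1}$. Let $P_0$ be finite valued and $\E_r$-measurable, and let $\eps>0$. Assume that for every $\ell\ge1$ there is a coupling $\lambda$, real-time for $(\E_j)_{0\le j\le r}$ and independent on $\E_0$ over $\K$, such that
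\[
\bbE_\lambda\, d_\ell\big(P_{[0,\ell[},P'_{[0,\ell[}\big)\le\eps .
\]
Then there are Bernoulli complements $\B_j$ of $\E_{j-1}$ in $\E_j$, for $1\le j\le r$, such that $P_0\preceq_{2\eps}\K\vee\B_1\vee\dots\vee\B_r$.
\end{lem}

The corresponding static argument \cite{vershik,ES} freezes the past of the second copy. Here we freeze only a finite word of it, which plays the part of the model column in \cite[Section 3.1]{benzoni}. We then realize the coupling by permuting names in a Rokhlin tower. These permutations preserve the product measure exactly, so the new processes are already i.i.d.\ and need no further correction.

\subsection{The technical lemma}

We begin with the permutations. The norm below is the $\ell^1$ norm.

\begin{lem}\label{lem:perm}
Let $A$ and $C$ be finite sets, $\rho$ a probability of full support on $A$, and $(\kappa_c)_{c\in C}$ couplings of $\rho$ with itself. There are numbers $\gamma(M)\to0$ with the following property. For every $M\ge1$ and $\mathbf c\in C^M$, there is a permutation $\psi_{\mathbf c}$ of $A^M$ that preserves $\rho^{\otimes M}$ and satisfies
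\[
\bbE\,\Big\|\frac1M\sum_i\delta_{(c_i,a_i,b_i)}-\frac1M\sum_i\delta_{c_i}\otimes\kappa_{c_i}\Big\|\le\gamma(M),
\]
where $\mathbf a$ has law $\rho^{\otimes M}$ and $\mathbf b=\psi_{\mathbf c}(\mathbf a)$.
\end{lem}

\begin{proof}
First suppose that there is a single coupling $\kappa$. Let $U\subset A^M$ be the set of words in which each letter $a$ occurs a given number $m_a$ of times, and put $\theta:=\min_a m_a/(M\rho(a))\le1$. The row sums and column sums of the matrix $\big(\lfloor\theta M\kappa(a,b)\rfloor\big)_{a,b}$ are bounded by the corresponding numbers $m_a$. The total row deficit equals the total column deficit. So we can increase the entries to obtain an integer matrix $N$ whose row sums and column sums are exactly the $m_a$. It satisfies
\[
\|N/M-\kappa\|\le2(1-\theta)+2(\#A)^2/M .
\]

Form a bipartite graph on two copies of $U$ by joining $\mathbf a$ to $\mathbf b$ when each pair $(a,b)$ occurs exactly $N(a,b)$ times among the $(a_i,b_i)$. This graph has an edge, and it is invariant under permutations of the coordinates, which act transitively on $U$. So it is regular of positive degree, and Hall's lemma gives a perfect matching. Doing this for every $U$ defines a permutation of $A^M$. It preserves $\rho^{\otimes M}$, which is constant on each $U$. By the law of large numbers, $\theta\to1$ in probability, so the mean error $\gamma_\kappa(M)\le2$ tends to $0$.

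In general, apply this separately on each set $\{i:c_i=c\}$, of size $M_c$ say. The mean error is at most $\sum_c(M_c/M)\,\gamma_{\kappa_c}(M_c)$, which tends to $0$ uniformly in $\mathbf c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:technical}]
Set $\eta:=\eps/8$.

\subsubsection*{Step 1: A finite code for $P$}

For each $j$, choose a Bernoulli complement of $\E_{j-1}$ in $\E_j$. If it is non-trivial, write it as the join of infinitely many independent non-constant finite valued i.i.d.\ processes. Group a large finite number of them into one process $\xi^j$, and let $\N_j$ be the factor generated by the others. If the complement is trivial, take $\xi^j$ constant and $\N_j$ trivial. The factors $\E_0$, $\sigma(\xi^j)$ and $\N_j$ are mutually independent, and $\N_1$ is non-trivial.

Write $\xi:=(\xi^1,\dots,\xi^r)$. If the groups are large enough, there are a finite valued $\E_0$-measurable variable $Y_0$, an integer $R$, and a function $Q_0$ of $(Y_0,\xi_{[-R,R]})$ such that $\mu(P_0\ne Q_0)\le\eta$.

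Fix $\ell>2R$ with $2R/\ell\le\eta$. Let $\rho_j$ be the law of $\xi^j_{[0,\ell[}$, let $A_j$ be its support, and put $A:=A_1\times\dots\times A_r$. There is a map $F$, with values in words of length $\ell$, such that $F(Y_{[0,\ell[},\xi_{[0,\ell[})$ agrees with $Q_{[0,\ell[}$ except possibly at the first $R$ and the last $R$ positions. In particular,
\begin{equation}\label{eq:code}
\bbE\, d_\ell\big(F(Y_{[0,\ell[},\xi_{[0,\ell[}),P_{[0,\ell[}\big)\le2\eta .
\end{equation}

\subsubsection*{Step 2: The choice of a model word}

Call a law of $(a,b)\in A\times A$ \emph{causal} if, for each $j$, both $a^j$ and $b^j$ have law $\rho_j$ conditionally on $(a^l,b^l)_{l<j}$. The causal laws form a non-empty compact set. For two values $y,z$ of $Y_{[0,\ell[}$, let $\Delta(y,z)$ be the minimum of
\[
\int d_\ell\big(F(y,a),F(z,b)\big)\,d\kappa(a,b)
\]
over causal laws $\kappa$, and let $\kappa_{y,z}$ be a minimizer.

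Let $\lambda$ be the coupling given by the hypothesis for this $\ell$. Since it is real-time, each of $\xi^j$ and $(\xi^j)'$ is independent of $\E_{j-1}\vee\E_{j-1}'$. So the conditional law of $(\xi_{[0,\ell[},\xi'_{[0,\ell[})$ given $(Y_{[0,\ell[},Y'_{[0,\ell[})$ is causal. With \eqref{eq:code}, this gives
\[
\bbE_\lambda\,\Delta\big(Y_{[0,\ell[},Y'_{[0,\ell[}\big)\le\eps+4\eta .
\]
As $\lambda$ is independent on $\E_0$ over $\K$, the left-hand side equals
\[
\bbE\sum_z\mu(Y_{[0,\ell[}=z\mid\K)\ \bbE\big[\Delta(Y_{[0,\ell[},z)\mid\K\big].
\]
Let $Z$ be a $\K$-measurable choice of a word $z$ that minimizes the last conditional expectation. Then
\begin{equation}\label{eq:model}
\bbE\,\Delta\big(Y_{[0,\ell[},Z\big)\le\eps+4\eta .
\end{equation}

\subsubsection*{Step 3: From couplings to permutations}

Let $M\ge1$, and let $(y_i,z_i)_{0\le i<M}$ be any sequence of pairs of values of $Y_{[0,\ell[}$. Given $\mathbf a^j\in A_j^M$ for $1\le j\le r$, define successively
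\[
\mathbf b^j:=\psi^j_{\mathbf c^j}(\mathbf a^j),
\qquad
c_i^j:=(y_i,z_i,a_i^1,b_i^1,\dots,a_i^{j-1},b_i^{j-1}).
\]
Here $\psi^j$ comes from Lemma \ref{lem:perm} for $\rho_j$. The coupling attached to a value $(y,z,a^1,b^1,\dots,a^{j-1},b^{j-1})$ is the conditional law of $(a^j,b^j)$ under $\kappa_{y,z}$ given these earlier coordinates. If they have probability $0$, we use the diagonal coupling.

Suppose that the $\mathbf a^j$ are independent, with laws $\rho_j^{\otimes M}$. Then $\mathbf a^j$ is independent of $\mathbf c^j$. Moreover, composing with a probability kernel does not increase $\ell^1$ distances. By induction on $j$, the mean distance from the empirical law of the $(y_i,z_i,a_i,b_i)$ to $\frac1M\sum_i\delta_{(y_i,z_i)}\otimes\kappa_{y_i,z_i}$ is at most the sum of the $r$ errors given by Lemma \ref{lem:perm}. We can therefore fix $M$ such that, for every sequence $(y_i,z_i)$,
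\begin{equation}\label{eq:empirical}
\bbE\,\frac1M\sum_i d_\ell\big(F(y_i,a_i),F(z_i,b_i)\big)\le\frac1M\sum_i\Delta(y_i,z_i)+\eta .
\end{equation}

\subsubsection*{Step 4: The new complements}

The factor $\N_1$ is aperiodic. So there is a Rokhlin tower with base $G\in\N_1$, height $M\ell$ and measure at least $1-\eta$. At a point of $G$, read
\[
y_i:=Y_{[i\ell,(i+1)\ell[},\qquad z_i:=Z\circ T^{i\ell},\qquad a_i^j:=\xi^j_{[i\ell,(i+1)\ell[}\qquad(0\le i<M),
\]
and compute the $\mathbf b^j$ as in Step 3. Define $\zeta_0^j$ on the tower by requiring that the $\zeta^j$-name of length $M\ell$ of this point be $\mathbf b^j$. Outside the tower, set $\zeta_0^j:=\xi_0^j$.

The process $\zeta^j$ is obtained from $\xi^j$ by applying measure preserving permutations on disjoint blocks of coordinates. The blocks and the permutations are determined by $\E_{j-1}\vee\N_j$, which is independent of $\xi^j$. Hence $\zeta^j$ is i.i.d., it is independent of $\E_{j-1}\vee\N_j$, and together they generate $\E_j$. So $\B_j:=\N_j\vee\sigma(\zeta^j)$ is a Bernoulli complement of $\E_{j-1}$ in $\E_j$.

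Define $\tilde P_0$ on the tower by giving each point of $G$ the name obtained by concatenating the words $F(z_i,b_i)$. Take $\tilde P_0$ constant outside the tower. This variable is measurable with respect to $\K\vee\B_1\vee\dots\vee\B_r$.

The set $G$ is independent of $\E_0\vee\sigma(\xi)$. So, conditionally on $G$, each $(y_i,z_i)$ has the law of $(Y_{[0,\ell[},Z)$, and the $\mathbf a^j$ are independent of these pairs and distributed as in Step 3. We count the complement of the tower and the ends of the words, and then apply \eqref{eq:empirical} and \eqref{eq:model}:
\[
\mu(\tilde P_0\ne Q_0)\le\eta+\frac{2R}{\ell}+(\eps+4\eta)+\eta\le\eps+7\eta .
\]
Thus $\mu(\tilde P_0\ne P_0)\le\eps+8\eta=2\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

We iterate Lemma \ref{lem:technical} by the usual exhaustion argument, as in \cite{ES} and \cite[Section 3.3]{benzoni}.

\begin{lem}\label{lem:exhaustion}
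Let $\F$ be a filtration and $\K\subset\bigcap_n\F_n$ a factor. Assume that for every $n$, every finite valued $\F_n$-measurable $P_0$ and every $\eps>0$, there are indices $m_0<\dots<m_r=n$, with $r\ge1$, and Bernoulli complements $\B_{m_j}$ of $\F_{m_{j-1}}$ in $\F_{m_j}$, such that
\[
P_0\preceq_\eps\K\vee\B_{m_1}\vee\dots\vee\B_{m_r}.
\]
Then some subsequence of $\F$ splits over $\K$. If the indices can always be taken consecutive, then $\F$ itself splits over $\K$.
\end{lem}

\begin{proof}
Let $(A_i)_{i\ge1}$ be dense in the measure algebra of $\A$. Start with $n_0:=0$ and $\C_0$ trivial. At stage $k\ge1$ we have $\A=\F_{n_{k-1}}\vee\C_{k-1}$, where $\C_{k-1}$ is the join of the complements already chosen. Pick a finite valued $\F_{n_{k-1}}$-measurable $P_0$ such that each of $A_1,\dots,A_k$ is within $1/k$ of a set in $\sigma(P_0)\vee\C_{k-1}$. Apply the hypothesis with $n=n_{k-1}$ and $\eps=1/k$, set $n_k:=m_0$, and add the new complements to $\C_{k-1}$ to form $\C_k$. Each of $A_1,\dots,A_k$ is then within $2/k$ of a set in $\K\vee\C_k$.

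Let $S$ be the set of all the indices used. By construction, $\K$ and the $(\B_j)_{j\in S}$ are mutually independent and generate $\A$. For $n\in S$, the factor $\scrL:=\K\vee\bigvee_{j\le n}\B_j$ is contained in $\F_n$, while $\C:=\bigvee_{j>n}\B_j$ is independent of $\F_n$. So every bounded $\F_n$-measurable $f$ satisfies $f=\bbE[f\mid\scrL\vee\C]=\bbE[f\mid\scrL]$. Hence $\F_n=\scrL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By \eqref{eq:implications}, it is enough to assume that $\F$ is I-cosy and to show that it splits over the trivial factor.

If $A\in\bigcap_n\F_n$, the two copies of $A$ are independent in every joining provided by I-cosiness. So $2\mu(A)(1-\mu(A))\le\eps$ for all $\eps>0$, and $\bigcap_n\F_n$ is trivial. This settles the case where $\F$ is eventually constant.

Otherwise, let $P_0$ be finite valued and $\F_n$-measurable, and let $\eps>0$. Take a real-time joining with $\lambda(P_0\ne P'_0)\le\eps/2$ under which $\F_m$ and $\F'_m$ are independent. By decreasing $m$, we may assume that $m<n$ and $\F_{m+1}\ne\F_m$. As $\lambda$ is invariant, $\bbE_\lambda\, d_\ell(P_{[0,\ell[},P'_{[0,\ell[})\le\eps/2$ for all $\ell$. Lemma \ref{lem:technical}, applied to $\F_m\subset\F_{m+1}\subset\dots\subset\F_n$ with $\K$ trivial, gives the hypothesis of Lemma \ref{lem:exhaustion} with consecutive indices.
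\end{proof}

\section{The uniqueness problem along subsequences}
\label{sect:subseq}

We now prove Theorem \ref{thm:lacunary}. The idea is to measure how much the conditional law of a process, given a factor, can change when a little entropy is added to that factor. For a fixed factor with a Bernoulli complement, the change tends to $0$ with the added entropy. This is a relative form of Thouvenot's notion of extremality (see \cite{austin} and \cite[Section 3.1]{benzoni}). We will see that, in case (ii) of the theorem, the rate of this convergence can be made arbitrarily bad, and that it distinguishes filtrations.

\subsection{Conditional laws and small increases of entropy}

For a finite valued process $P$ and factors $\K\subset\D$, define
\[
D_\ell(P;\D,\K):=\bbE\,\bar d_\ell\big(\calL(P_{[0,\ell[}\mid\D),\,\calL(P_{[0,\ell[}\mid\K)\big),
\]
where $\calL(\cdot\mid\D)$ denotes the conditional law. A coupling of words of length $\ell+\ell'$ restricts to couplings of their first $\ell$ and their last $\ell'$ letters. Since $\D$ and $\K$ are invariant, $\ell D_\ell$ is therefore superadditive, and we can set
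\[
D(P;\D,\K):=\sup_\ell D_\ell(P;\D,\K)=\lim_{\ell\to\infty}D_\ell(P;\D,\K).
\]
We will use three properties.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} $|D(P;\D,\K)-D(Q;\D,\K)|\le2\mu(P_0\ne Q_0)$, by the triangle inequality.
\item\label{D2} $D(P;\D,\K)$ is non-decreasing in $\D$, by the convexity of $\bar d_\ell$ and Jensen's inequality.
\item\label{D3} If $\K_m$ decreases to $\K$, then $D_\ell(P;\D,\K_m)\to D_\ell(P;\D,\K)$ for each fixed $\ell$, by the reverse martingale theorem.
\end{enumerate}

\begin{lem}\label{lem:modulus}
Assume that $\A$ is relatively Bernoulli over $\K$ and that $h(\K)<\infty$. For every finite valued $P_0$ and every $\eps>0$, there is $\delta>0$ such that $D(P;\D,\K)\le\eps$ for all factors $\D\supset\K$ with $h(\D)\le h(\K)+\delta$.
\end{lem}

\begin{proof}
There are a finite valued i.i.d.\ process $\xi$ independent of $\K$, a finite valued $\K$-measurable $Y_0$, an integer $R$, and a function $Q_0$ of $(Y_0,\xi_{[-R,R]})$ such that $\mu(P_0\ne Q_0)\le\eps/3$. Let $\rho$ be the law of $\xi_0$. By subadditivity and the Abramov--Rokhlin formula,
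\[
\frac1\ell H(\xi_{[0,\ell[}\mid\D)\ge h(\D\vee\sigma(\xi))-h(\D)\ge h(\K)+H(\rho)-h(\D)\ge H(\rho)-\delta .
\]
Hence
\[
\bbE\,\mathrm{KL}\big(\calL(\xi_{[0,\ell[}\mid\D)\,\|\,\rho^{\otimes\ell}\big)=\ell H(\rho)-H(\xi_{[0,\ell[}\mid\D)\le\delta\ell .
\]
Theorem \ref{thm:marton} and Jensen's inequality give $D(\xi;\D,\K)\le\sqrt{\delta/2}$.

The conditional laws of $Q_{[0,\ell[}$ given $\D$ and given $\K$ are the images of those of $\xi_{[-R,\ell+R[}$ under one and the same map, which depends on $Y$. Changing one letter of $\xi$ changes at most $2R+1$ letters of $Q$. Letting $\ell\to\infty$, we get $D(Q;\D,\K)\le(2R+1)\sqrt{\delta/2}$. Choose $\delta$ so that this is at most $\eps/3$, and apply \ref{D1}.
\end{proof}

\begin{prop}\label{prop:dichotomy}
For a weak Pinsker filtration $\F$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\A$ is relatively Bernoulli over $\Pi$;
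\item $D(P;\F_m,\Pi)\to0$ as $m\to-\infty$, for every finite valued $P_0$;
\item some subsequence of $\F$ splits over $\Pi$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{lem:modulus} with $\K=\Pi$ shows that (a) implies (b), and (c) implies (a) by definition.

Assume (b). If $\F$ is eventually constant, it is eventually equal to $\Pi$, and it splits over $\Pi$. Otherwise, let $P_0$ be finite valued and $\F_n$-measurable, and let $\eps>0$. Choose $m<n$ such that $\F_m\ne\F_n$ and $D(P;\F_m,\Pi)\le\eps/4$. Let $(\mu_\omega)$ be the disintegration of $\mu$ over the quotient of $\bfX$ by $\F_m$. Given $\ell$, build a coupling $\lambda$ in three stages:
\begin{itemize}
\item draw $(\omega,\omega')$ from the relatively independent self-joining of this quotient over $\Pi$;
\item draw two words from a measurably chosen $\bar d_\ell$-optimal coupling of the laws of $P_{[0,\ell[}$ under $\mu_\omega$ and $\mu_{\omega'}$;
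\item draw two points from $\mu_\omega$ and $\mu_{\omega'}$, conditioned on $P_{[0,\ell[}$ being equal to the respective words.
\end{itemize}
Given $(\omega,\omega')$, the two points have laws $\mu_\omega$ and $\mu_{\omega'}$. So $\lambda$ is real-time for $\F_m\subset\F_n$, and it is independent on $\F_m$ over $\Pi$. The two points have the same image in the Pinsker factor, so the triangle inequality gives
\[
\bbE_\lambda\, d_\ell\big(P_{[0,\ell[},P'_{[0,\ell[}\big)\le2D_\ell(P;\F_m,\Pi)\le\eps/2 .
\]
Lemma \ref{lem:technical} with $r=1$ and $\K=\Pi$, followed by Lemma \ref{lem:exhaustion}, yields (c).
\end{proof}

\subsection{Proof of Theorems \ref{thm:lacunary} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:lacunary}(i)]
The first assertion is contained in Proposition \ref{prop:dichotomy}. Let $\F$ and $\G$ have profile $(h_n)$. Choose a set of indices along which $\F$ splits over $\Pi$. Along this set $\G$ is still a weak Pinsker filtration, so there is a subset $S$ along which both filtrations split over $\Pi$. We may assume that $h_n<\infty$ for all $n\in S\setminus\{0\}$. The Bernoulli factors in the two splittings then have the same entropies, namely the increments of $(h_n)_{n\in S}$. The product of the identity on $\Pi$ and of the isomorphisms given by Theorem \ref{thm:ornstein} carries $\F_n$ to $\G_n$ for all $n\in S$.
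\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lacunary}(ii)]
Let $g_0>g_1>\cdots$ be the distinct values of the profile. Thus $g_0=h(\A)$, and $g_k<\infty$ for $k\ge1$.

\subsubsection*{Step 1: A process that is sensitive to small increases of entropy}

By Austin's theorem, there is a factor $\R$ of finite entropy at most $g_0-g_1$ that has a Bernoulli complement $\B$ in $\A$. In particular $h(\B)\ge g_1$. Let $(\R_m)_{m\le0}$ be a weak Pinsker filtration of the factor $\R=\R_0$. Adding $\A$ on top turns it into a weak Pinsker filtration of $\bfX$, so its intersection is $\Pi$, which is thus also the Pinsker factor of $\R$.

By transitivity, $\R$ is not relatively Bernoulli over $\Pi$. Proposition \ref{prop:dichotomy} and \ref{D2} then provide a finite valued $\R$-measurable $P_0$ and $c>0$ such that $D(P;\R_m,\Pi)>c$ for all $m$.

For $\delta>0$, choose $m_\delta$ with $h(\R_{m_\delta})\le\delta$. There is $\ell$ such that $D_\ell(P;\R_{m_\delta},\Pi)>c$, so \ref{D3} gives
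\begin{equation}\label{eq:sensitive}
D(P;\R_{m_\delta},\R_m)>c\quad\text{for all sufficiently negative }m\le m_\delta .
\end{equation}
We also fix a sequence $(P_0^i)_{i\ge1}$ that is dense among the variables with the same alphabet as $P_0$, for the distance given by the probability of disagreement.

\subsubsection*{Step 2: A tree of factors}

For every binary word $w$, of length $k\ge0$, we construct an index $m(w)$ and a Bernoulli factor $\B_w\subset\B$ such that $\K_w:=\R_{m(w)}\vee\B_w$ satisfies
\[
h(\K_w)=g_k\quad\text{and}\quad h(\B_w)\ge g_{k+1}.
\]
If $w$ is non-empty and $\bar w$ is obtained by deleting its last letter, we also require that $\K_{\bar w}$ contain $\K_w$ and be relatively Bernoulli over it. For the empty word, take $m=0$ and $\B$, so that $\K_\varnothing=\A$. We treat the other words by increasing length, and in lexicographic order within each length.

Let $w$ have length $k\ge1$. By Lemma \ref{lem:modulus}, there is $\delta=\delta_w>0$ such that, for all $i\le k$ and all words $v<w$ of length $k$,
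\begin{equation}\label{eq:insensitive}
D(P^i;\D,\K_v)\le c/2\quad\text{whenever }\D\supset\K_v\text{ and }h(\D)\le g_k+\delta_w .
\end{equation}
Choose $m(w)\le\min(m(\bar w),m_\delta)$ such that \eqref{eq:sensitive} holds for $m=m(w)$ and $h(\R_{m(w)})\le g_k-g_{k+1}$. Then
\[
g_{k+1}\le g_k-h(\R_{m(w)})\le h(\B_{\bar w}).
\]
By Theorem \ref{thm:ornstein}, $\B_{\bar w}$ contains a Bernoulli factor $\B_w$ of entropy $g_k-h(\R_{m(w)})$ that has a Bernoulli complement in $\B_{\bar w}$. The factor $\K_w$ has the required properties.

Set $\D_w:=\R_{m_\delta}\vee\B_w$. As $\B_w$ is independent of $\R$, conditioning on it does not change the conditional laws of $P$ that appear in \eqref{eq:sensitive}. Therefore
\begin{equation}\label{eq:witness}
\D_w\supset\K_w,\qquad h(\D_w)\le g_k+\delta_w,\qquad D(P;\D_w,\K_w)>c .
\end{equation}

\subsubsection*{Step 3: The branches of the tree}

For an infinite binary sequence $\alpha$, write $\alpha|k$ for its prefix of length $k$. Set $\F_n^\alpha:=\K_{\alpha|k}$, where $k$ is defined by $h_n=g_k$. This is a weak Pinsker filtration with profile $(h_n)$.

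Let $\alpha<\beta$ in lexicographic order, and suppose that $\F^\beta$ and $\F^\alpha$ have isomorphic subsequences. Isomorphisms preserve entropy. So there is an automorphism $\Phi$ of $\bfX$ such that $\Phi(\K_{\beta|k})=\K_{\alpha|k}$ for infinitely many $k$. Choose $i$ with $\mu(P_0^i\ne P_0\circ\Phi^{-1})\le c/4$. Then choose one such $k$ with $k\ge i$ and $v:=\alpha|k<w:=\beta|k$. By \eqref{eq:witness} and \ref{D1}, the factor $\D:=\Phi(\D_w)$ satisfies
\[
\D\supset\K_v,\qquad h(\D)\le g_k+\delta_w,\qquad D(P^i;\D,\K_v)>c/2 .
\]
This contradicts \eqref{eq:insensitive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\A$ is relatively Bernoulli over $\Pi$, apply Theorem \ref{thm:examples} and \eqref{eq:implications}. Otherwise, apply Theorem \ref{thm:lacunary}(ii).
\end{proof}

\begin{rmq}
Two weak Pinsker filtrations generated by a cellular automaton are given in \cite[Section 4]{benzoni}. The second is defined on Ornstein's non-Bernoulli K-process, so by Theorem \ref{thm:criterion} it is neither standard nor I-cosy. The first is defined on a Bernoulli shift. Theorem \ref{thm:criterion} reduces the question of whether it is of product type to its I-cosiness, which we do not study here.
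\end{rmq}

\end{document}
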